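\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PA}{\PP_{\mathrm A}}
\newcommand{\PH}{\PP_{\mathrm H}}
\newcommand{\EA}{\EE_{\mathrm A}}
\newcommand{\EH}{\EE_{\mathrm H}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
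\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{A short proof of the Gumbel law for the maximum of the Riemann zeta function on expanding intervals near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be uniform on $[T,2T]$, fix $\theta>0$, and let $\sigma=\sigma(T)$ decrease to $1/2$ at a suitable rate. Ouimet recently proved that the recentered maximum of $\log|\zeta(\sigma+\ii\tau+\ii h)|$ over $|h|\le(\log T)^\theta$ has a Gumbel limit. We give a short, self-contained proof of the whole theorem, including the limiting constant and the explicit recentering. A comparison inequality for polytopes, adapted from an argument of Bazzi and Razborov, carries the law of the maximum from independent prime phases to the phases $p^{-\ii\tau}$. For independent phases, the large primes can be made Gaussian, and the classical block method for Gaussian extremes applies. The proof conditions on only one high point and uses neither factorial moments nor a prior tightness theorem. The Riemann hypothesis is not assumed.
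\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Maxima of the logarithmic zeta field}

Let $\tau$ be uniform on $[T,2T]$, and write $t=\log\log T$ and $I_\theta=[-(\log T)^\theta,(\log T)^\theta]$. \citet{FHK} predicted that the maximum of $\log|\zeta(1/2+\ii\tau+\ii h)|$ over a bounded interval converges in law after subtracting $t-\frac34\log t$. The leading order is due to \citet{Najnudel} and \citet{ABBRS}, and tightness to \citet{ABR1,ABR2}.

For $\theta>0$, \citet{AOR} found the leading order $\sqrt{1+\theta}\,t$ of the maximum over $I_\theta$, assuming the Riemann hypothesis for the upper bound when $\theta>3$. \citet{AB} proved upper-tail tightness for $\theta<3$, \citet{ADH} determined the second-order term in a Gaussian model, and \citet{Amzallag} conjectured a Gumbel limit. \citet{OuimetMax} proved such a limit slightly to the right of the critical line, for every $\theta>0$. That result is Theorem~\ref{thm:main} below, and our purpose is to give it a simpler proof.

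\subsection{The earlier proof and the present one}

The proof of \citet{OuimetMax}, the only one we know of, conditions on $k$ separated high points for every $k$. Under this conditioning, and for both arithmetic and independent phases, it establishes a functional limit theorem for the local profiles and a localization estimate. It then computes all factorial moments of the number of high blocks on randomly shifted grids. It also draws on \citet{OuimetPD} for multivariate local limit estimates, conditional Laplace bounds, and a lower bound on a partition function.

We use no result from either paper. Our main new ingredient is Proposition~\ref{prop:polytope}, which compares the probabilities of $e^{O(t)}$ simultaneous constraints on the field under the two laws of the phases. It reduces the problem to independent phases, and Lindeberg's method then reduces it to a stationary Gaussian process with a slowly varying shift. For that process, localization follows from the Sudakov--Fernique and Borell--TIS inequalities, and independence of distant blocks follows from the normal comparison lemma. The only non-Gaussian tail asymptotic needed is for a single point, and the Berry--Esseen theorem supplies it.

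\subsection{Sources of the ideas}

Several ideas are retained from \citet{OuimetMax,OuimetPD}: counting a cluster through its lattice maximizer, the role of $\sqrt{1+\theta}>1$ in localization, averaging the primes below a power of $t$ over $I_\theta$, the evaluation of the one-point Laplace transform, and the sandwich that defines the limiting constant. The approximation of $\log|\zeta|$ in Lemma~\ref{lem:zeta} is a standard contour argument, also used there.

Proposition~\ref{prop:polytope} adapts the proof by \citet{Bazzi} and \citet{Razborov} that bounded independence fools DNF formulas. From it we take the decomposition by the first violated constraint, followed by $L^2$ approximation of each piece. Low-degree approximation through noise stability appears in \citet{KOS}, and Taylor expansion of band-limited cutoffs in \citet{DKN}. Lindeberg's method for maxima is that of \citet{Chatterjee}, and \citet{Harper} replaced the large primes by Gaussians in a model of $\zeta$. The block method is classical; see \citet{LLR}, and \citet{HHR} for triangular arrays with clustering.

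\subsection{Organization}

Section~\ref{sec:main} states the theorem and the classical results used. Section~\ref{sec:high} studies high points for independent phases, and Section~\ref{sec:void} obtains the limit law on a lattice. Section~\ref{sec:compare} transfers this law to the arithmetic phases. Section~\ref{sec:continuum} removes the lattice, and Section~\ref{sec:zeta} treats $\zeta$ itself.

\section{Parameters, notation, and the main result}\label{sec:main}

\subsection{Parameter assumptions}

Fix $\theta>0$, $\phi>7/2$, $\Phi>\phi+1$ and $C_\sigma>0$. Let $\sigma=1/2+\eta$ and $X$ be deterministic functions of $T$ such that
\begin{equation}\label{eq:param}
T^{1/t^\Phi}\le X\le T^{1/t^\phi},\qquad 0<\eta\le\frac{C_\sigma t^\Phi}{\log T},\qquad \frac{\eta\log X}{t}\to\infty .
\end{equation}
Put
\[
\ell=2\eta,\quad s=\log(1/\ell),\quad H=|I_\theta|=2e^{\theta t},\quad N=H/\ell,\quad m=\sqrt{1+\theta},\quad \beta=2m .
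\]
Then $\eta\log T/t\to\infty$, and for every fixed $C$,
\begin{equation}\label{eq:scales}
s=t+O(\log t),\qquad \log N=m^2s+O(\log t),\qquad X^{-\eta}=o(e^{-Ct}).
\end{equation}

\subsection{Fields, maxima, and recentering}

For a point $U=(U_p)_{p\le X}$ of the torus $\prod_{p\le X}\{|z|=1\}$, define
\[
Y_p(h)=\Re\sum_{j\ge1:\,p^j\le X}\frac{U_p^j}{j\,p^{j(\sigma+\ii h)}},\qquad F_h=\sum_{p\le X}Y_p(h),\qquad M=\max_{h\in I_\theta}F_h .
\]
We consider two laws for $U$. Under $\PA$ we have $U_p=p^{-\ii\tau}$, and $F$ is the \emph{Euler field}. Under $\PH$ the $U_p$ are independent and uniform, and $F$ is the \emph{Haar field}, which is stationary. The symbol $\star$ stands for either $\mathrm A$ or $\mathrm H$. Let
\[
M^\zeta=\max_{h\in I_\theta}\log|\zeta(\sigma+\ii\tau+\ii h)| .
\]
The Haar law of $F_0$ has no atoms and its support is an interval, so a unique $u=u_T$ satisfies
\[
N\,\PH(F_0>u)=1 .
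\]

\subsection{The main result}

Let $G$ be a centered Gaussian process on $\R$ with
\begin{equation}\label{eq:profile}
\EE[G(v)G(w)]=\frac14\log\frac{(1+v^2)(1+w^2)}{1+(v-w)^2},\qquad\text{and let}\qquad D_\theta(v)=G(v)-\frac\beta4\log(1+v^2).
\end{equation}
For $q>0$, set
\[
p(q)=\PP\big(D_\theta(qj)\le0\text{ for all }j\in\Z\setminus\{0\}\big),\qquad \kappa_\theta(q)=p(q)/q .
\]
With $m^{(j)}=m(m+1)\cdots(m+j-1)$, the arithmetic factor of \citet{KS} is
\[
\fa(m)=\prod_p\Big(1-\frac1p\Big)^{m^2}\sum_{j\ge0}\Big(\frac{m^{(j)}}{j!}\Big)^2p^{-j}.
\]

\begin{theorem}[\citealp{OuimetMax}]\label{thm:main}
Under \eqref{eq:param}, the limit $\kappa_\theta=\lim_{q\downarrow0}\kappa_\theta(q)$ exists and lies in $(0,\infty)$. For every $x\in\R$, each of
\[
\PP(M^\zeta-u\le x),\qquad \PA(M-u\le x),\qquad \PH(M-u\le x)
\]
converges to $\exp(-\kappa_\theta e^{-\beta x})$ as $T\to\infty$. If $\eta=c\,t^A/\log T$ satisfies \eqref{eq:param}, with $c>0$ and $A$ fixed, then
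\begin{equation}\label{eq:explicit}
u=mt-\frac{2A(2+\theta)+1}{4m}\log t-\frac{2+\theta}{2m}\log(2c)+\frac1{2m}\log\frac{\fa(m)}{m\sqrt\pi}+o(1).
\end{equation}
\end{theorem}

\subsection{Outline and ideas}

Most of the proof concerns the maximum $M_q$ of $F$ over the lattice
\[
\cL_q=\{h_j=-H/2+jq\ell:\ 0\le j<n\},\qquad n=\lfloor N/q\rfloor+1,
\]
where $q>0$ is fixed.

\step{Step 1. Make the large primes Gaussian.} Under $\PH$, the primes above a power of $t$ can be replaced by a Gaussian process $L$. Given a high value of $L$, the field at distance $e^r\ell$ is lower by about $mr$, while the fluctuations at that distance have maximum about $r$. Since $m>1$, the high point belongs to a cluster of bounded size, and it is the top of that cluster with probability close to $p(q)$.

\step{Step 2. Multiply over blocks.} We cut $I_\theta$ into blocks so short that the small primes are nearly constant on each. Given the small primes, the blocks are asymptotically independent. The weights that the small primes give to the blocks average to one.

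\step{Step 3. Change the law of the phases.} The two laws nearly agree on trigonometric polynomials of degree $t^{3.4}$. We write $1=g_0+\sum_ig_i$ with polynomials of lower degree, where $g_i$ imitates the event that the first exceedance is at the $i$th lattice point. Each $g_i$ is negligible unless the field is high at that one point. This is a one-point statement, so it passes easily from one law to the other.

\step{Step 4. Remove the lattice.} A peak missed by the lattice forces $\int F'^2\ind_{\{F>v\}}$ to be large, and a first moment bound shows that this is unlikely.

\subsection{Additional notation and classical tools}

All estimates are for $T$ sufficiently large. The constants $c,C>0$ may change from line to line and may depend on quantities declared fixed. We write $\EE[Z;E]=\EE[Z\ind_E]$, and $\|\cdot\|_j$ is the $L^j(\PH)$ norm. We have $|Y_p|\le4p^{-\sigma}$, and rotating $U_p$ by an angle $\alpha$ changes $Y_p$ by at most $4|\alpha|p^{-\sigma}$. Under $\PH$ the $Y_p$ are independent and centered, and $\sum_{p\le X}1/p\le t$. Hoeffding's inequality therefore gives
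\begin{equation}\label{eq:moments}
\|F_h\|_j\le C\sqrt{jt},\qquad j\ge1 .
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:sobolev}
\sup_J|f|^2\le\frac2{|J|}\int_J|f|^2+2|J|\int_J|f'|^2
\end{equation}
for $C^1$ functions on an interval $J$. Besides Mertens' estimates and the Berry--Esseen theorem, we need the following results.

\begin{enumerate}
\item[(T1)] \emph{Mean values} \citep{MV}. If $\sum j|a_j|^2<\infty$, then for every interval $J$,
$\int_J|\sum_ja_jj^{-\ii y}|^2\rd y=\sum_j|a_j|^2(|J|+O(j))$.

\item[(T2)] \emph{The $1$-line} \citep[Chapter~III]{Titchmarsh}. The function $\zeta$ has no zeros on $\Re w=1$, and $|\zeta(w)|^{\pm1}\ll\log^7(|\Im w|+2)$ for $\Re w\ge1$ and $|\Im w|\ge1$.

\item[(T3)] \emph{Zeros} (\citealp{Selberg}; \citealp[Theorems~9.2, 9.6(A), 9.19(C)]{Titchmarsh}). Uniformly for $1/2\le\alpha\le1$, the number of zeros $\rho$ with $\Re\rho>\alpha$ and $0<\Im\rho\le T$ is $O(T^{1-(\alpha-1/2)/4}\log T)$. For $-1\le\Re w\le2$ and $\Im w\asymp T$,
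\[
\frac{\zeta'}{\zeta}(w)=\sum_{|\Im(\rho-w)|\le1}\frac1{w-\rho}+O(\log T),
\]
and the sum has $O(\log T)$ terms.

\item[(T4)] \emph{Gaussian maxima} \citep[Theorems~2.1.1 and~2.2.3]{AT}. Let $(\xi_1,\dots,\xi_k)$ be a centered Gaussian vector with $\Var\,\xi_i\le\varrho$ and $\Var(\xi_i-\xi_j)\le\varrho$ for all $i,j$. Then
\[
\PP\big(\max_i\xi_i>\sqrt{\varrho\log k}+y\big)\le e^{-y^2/(2\varrho)},\qquad y\ge0 .
\]
This is the Sudakov--Fernique comparison with independent variables of variance $\varrho/2$, followed by the Borell--TIS inequality.

\item[(T5)] \emph{Normal comparison} \citep[Theorem~4.2.1]{LLR}. Take two centered Gaussian vectors with unit variances and correlations $r_{ij}$ and $r'_{ij}$, and suppose that $\rho_{ij}=\max(|r_{ij}|,|r'_{ij}|)<1$ for $i\ne j$. Their distribution functions at $(y_i)$ differ by at most
\[
\frac1{2\pi}\sum_{i<j}\frac{|r_{ij}-r'_{ij}|}{\sqrt{1-\rho_{ij}^2}}\exp\Big(-\frac{y_i^2+y_j^2}{2(1+\rho_{ij})}\Big).
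\]

\item[(T6)] \emph{Hypercontractivity} \citep{Weissler}. The Poisson operator $U^j\mapsto3^{-|j|/2}U^j$ is a contraction from $L^2$ to $L^4$ on the circle. By tensorization, a trigonometric polynomial $g=\sum_a\hat g(a)\prod_pU_p^{a_p}$ whose frequencies satisfy $\sum_p|a_p|\le\Delta$ obeys $\|g\|_4\le3^{\Delta/2}\|g\|_2$.
\end{enumerate}

\section{The Haar field near high points}\label{sec:high}

\subsection{The one-point tail}

Since $|Y_p|\le4p^{-1/2}$, Taylor expansion gives, for bounded real $\lambda$ and $p\le X$,
\begin{equation}\label{eq:cumulant}
\log\EH e^{\lambda Y_p(0)}=\tfrac12\lambda^2\,\EH Y_p(0)^2+O(p^{-3/2}),\qquad \EH Y_p(0)^2=\tfrac12p^{-2\sigma}+O(p^{-2}).
\end{equation}

\begin{lemma}[Tail and quantile]\label{lem:tail}
Uniformly for $v=ms+O(\log t)$,
\begin{equation}\label{eq:tail}
\PH(F_0>v)\sim\frac{e^{-\beta v}\,\EH e^{\beta F_0}}{\beta\sqrt{\pi s}},\qquad\text{and}\qquad \EH e^{\beta F_0}\sim\fa(m)e^{m^2s}.
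\end{equation}
Consequently, for fixed $x$,
\begin{equation}\label{eq:quantile}
u=\frac1\beta\log\frac{N\fa(m)e^{m^2s}}{\beta\sqrt{\pi s}}+o(1)=ms+O(\log t),\qquad N\,\PH(F_0>u+x)\to e^{-\beta x}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For fixed $p$, the binomial series and Parseval's identity give
\[
\EH e^{\beta Y_p(0)}\to\EH|1-U_pp^{-1/2}|^{-2m}=\sum_{j\ge0}(m^{(j)}/j!)^2p^{-j}.
\]
By \eqref{eq:cumulant}, $\log\EH e^{\beta Y_p(0)}+m^2\log(1-p^{-2\sigma})=O(p^{-3/2})$. By dominated convergence, the sum of these terms over $p\le X$ tends to the finite number $\log\fa(m)$. Moreover, by \eqref{eq:scales},
\[
-\sum_{p\le X}\log(1-p^{-2\sigma})=\log\zeta(1+\ell)+O(X^{-\ell}/\ell)=s+o(1).
\]
This proves the second part of \eqref{eq:tail}.

Let $\widetilde\EE$ denote expectation under the law with density proportional to $e^{\beta F_0}$. The $Y_p(0)$ remain independent, with means $\frac\beta2p^{-2\sigma}+O(p^{-3/2})$ and variances $\frac12p^{-2\sigma}+O(p^{-3/2})$. So $F_0$ has mean $ms+O(1)$ and variance $s/2+O(1)$. The third absolute central moments of the summands add up to $O(1)$. By the Berry--Esseen theorem, the distribution function of $F_0$ is within $O(t^{-3/2})$ of that of the Gaussian with the same mean and variance. Now
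\[
\PH(F_0>v)=e^{-\beta v}\,\EH e^{\beta F_0}\cdot\widetilde\EE\big[e^{-\beta(F_0-v)};F_0>v\big].
\]
The function $e^{-\beta y}\ind_{\{y>0\}}$ has total variation $2$, so replacing $F_0$ by that Gaussian changes the last factor by $O(t^{-3/2})$. For the Gaussian, the factor is asymptotic to $1/(\beta\sqrt{\pi s})$. This proves \eqref{eq:tail}.

Finally, let $\bar u$ be the explicit logarithmic expression in \eqref{eq:quantile}. Then $\bar u=ms+O(\log t)$ by \eqref{eq:scales}, so \eqref{eq:tail} gives $N\PH(F_0>\bar u+x)\to e^{-\beta x}$ for every $x$. Monotonicity in $x$ yields \eqref{eq:quantile}.
\end{proof}

\subsection{Gaussian replacement of the large primes}

Fix $B>8$, to be chosen in the proof of Proposition~\ref{prop:haar}. Constants do not depend on $B$ unless this is indicated, although the threshold for $T$ may. Put
\[
P=t^B,\qquad b=P^{-2},\qquad S_h=\sum_{p\le P}Y_p(h),\qquad L_h=\sum_{P<p\le X}L_p(h).
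\]
Here $S$ has its Haar law, and $L_p$ is obtained from $Y_p$ by replacing the powers $U_p^j$ with standard complex Gaussians, independent of each other and of $U$. Thus $L_p$ and $Y_p$ have the same covariance, and $L$ is a stationary Gaussian process. Write $K(d)=\EE[L_0L_d]$ and $V=K(0)$. By \eqref{eq:cumulant},
\begin{equation}\label{eq:split}
\EH e^{\beta F_0}\sim e^{\beta^2V/2}\,\EE e^{\beta S_0}.
\end{equation}

\begin{lemma}[Lindeberg replacement]\label{lem:lindeberg}
If $f$ is fixed and has bounded derivatives of orders $0$ to $3$, then
\[
\EH f(M_q-u)-\EE f\big(\max_{\cL_q}(S+L)-u\big)\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lindeberg}]
For $y\in\R^n$, let $\psi(y)=t^{-2}\log\sum_ie^{t^2y_i}$. It differs from $\max_iy_i$ by at most $t^{-2}\log n=o(1)$, so we may use $\psi$ in place of the maximum. The $j$th derivative of $\lambda\mapsto\psi(y+\lambda z)$ is $t^{2j-2}$ times the $j$th cumulant of $z_i$, with $i$ drawn from a probability measure. Hence the third derivative of $\lambda\mapsto f(\psi(y+\lambda z)-u)$ is $O(t^4\max_i|z_i|^3)$.

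Replace $Y_p$ by $L_p$ for one prime $p>P$ at a time, and expand to second order. The first two moments agree, and $\EE\sup_h|Y_p|^3+\EE\sup_h|L_p|^3\ll p^{-3/2}$. The total error is $O(t^4P^{-1/2})=o(1)$.
\end{proof}

\begin{lemma}[Covariance estimates]\label{lem:cov}
\leavevmode
\begin{enumerate}
\item[(i)] $V=s/2+O(\log t)$, and $V-K(d)=\frac14\log(1+d^2/\ell^2)+o(1)$ uniformly for $|d|\le2b$.
\item[(ii)] $|K(d)|\le C\log t$ for $1\le|d|\le H$, and $|K(d)|\le C_B\log t$ for $b/(2t)\le|d|\le1$.
\item[(iii)] $n^{-1}\sum_{0\le j<n}K(jq\ell)^2\ll P^{-1}+t/H$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $w=1+\ell+\ii d$ and $f(d)=\sum_{P<p\le X}p^{-w}$. Since $X^{-\ell}/\ell\le1/P$,
\[
2K(d)=\Re f(d)+O(1/P)=\log|\zeta(w)|+\sum_{p\le P}\log|1-p^{-w}|+O(1/P).
\]
The last sum is $O(\log\log P)$, hence $O(\log t)$, and its derivative in $d$ is $O(\log P)$. So (i) follows from $\zeta(1+z)=z^{-1}(1+O(|z|))$. Part (ii) follows from (T2), which also gives $|\zeta(w)|\asymp|\ell+\ii d|^{-1}$ for $|d|\le1$.

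The coefficients of $f$ and of $\ell f'$ are at most $1/p$ in modulus. By \eqref{eq:sobolev} on each lattice cell and then (T1),
\[
\frac1n\sum_{0\le j<n}|f(jq\ell)|^2\ll\frac1H\int_0^{2H}\big(|f|^2+\ell^2|f'|^2\big)\ll\sum_{P<p\le X}\frac{1+p/H}{p^2}\ll\frac1P+\frac tH .
\]
This proves (iii).
\end{proof}

\subsection{High excursions in one block}

Let $k=\lfloor b/(q\ell)\rfloor$, which tends to infinity.

\begin{lemma}[Block tail]\label{lem:block}
Uniformly for $y=ms+O(\log t)$,
\[
\PP\Big(\max_{1\le j\le k}L_{jq\ell}>y\Big)=(p(q)+o(1))\,k\,\PP(L_0>y).
\]
Moreover, $p(q)>0$ for every sufficiently large integer $q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
In this proof, write $L_j$ for $L_{jq\ell}$ and $\gamma_j=V-K(jq\ell)\ge0$. Let $\QQ$ be the law conditioned on $L_0>y$. Gaussian regression gives
\[
L_j-L_0=\xi_j-\gamma_jL_0/V,\qquad \Cov(\xi_i,\xi_j)=\gamma_i+\gamma_j-\gamma_{i-j}-\gamma_i\gamma_j/V,
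\]
where $(\xi_j)$ is centered Gaussian and independent of $L_0$.

\step{Step 1. Nearby points.} Under $\QQ$ we have $L_0/V\to\beta$ in probability. By Lemma~\ref{lem:cov}(i) and \eqref{eq:profile}, for each fixed $R$ the vector $(L_j-L_0)_{0<|j|\le R}$ converges in law under $\QQ$ to $(D_\theta(qj))_{0<|j|\le R}$. The limiting coordinates have no atoms, so
\begin{equation}\label{eq:near}
\QQ(L_j\le L_0\text{ for }|j|\le R)\to p_R:=\PP\big(D_\theta(qj)\le0\text{ for }0<|j|\le R\big).
\end{equation}
Also $p_R\downarrow p(q)$ as $R\to\infty$.

\step{Step 2. Distant points.} For an integer $a\ge0$, let $J_a=\{j:2^a<|j|\le\min(2^{a+1},k)\}$ and $r=a\log2$. By Lemma~\ref{lem:cov}(i), for $i,j\in J_a$,
\[
\gamma_j=r/2+O(1),\qquad \Var\,\xi_j\le2\gamma_j\le r+C,\qquad \Var(\xi_i-\xi_j)\le2\gamma_{i-j}\le r+C .
\]
Fix $1<\mu<m$. On $\{L_0>y\}$ we have $L_0/V\ge2\mu$, so $L_j>L_0$ forces $\xi_j>\mu r-C$. As $\log|J_a|\le r+\log2$, (T4) gives
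\[
\QQ\Big(\max_{j\in J_a}L_j>L_0\Big)\le\PP\Big(\max_{j\in J_a}\xi_j>\mu r-C\Big)\le Ce^{-cr}.
\]
Summing over $a$,
\begin{equation}\label{eq:far}
\QQ(L_j>L_0\text{ for some }R<|j|\le k)\le CR^{-c}.
\end{equation}

\step{Step 3. Sum over the maximizer.} Ties have probability zero, since $\gamma_j>0$ for $0<|j|\le k$. By stationarity,
\[
\frac{\PP(\max_{1\le j\le k}L_j>y)}{\PP(L_0>y)}=\sum_{i=1}^k\QQ\big(L_j\le L_0\text{ for }1-i\le j\le k-i\big).
\]
By \eqref{eq:near} and \eqref{eq:far}, every term is at least $p_R-CR^{-c}+o(1)$, and all but $2R$ of the terms are at most $p_R+o(1)$. Letting $R\to\infty$ proves the first assertion.

For $q=1$, Step~1 and \eqref{eq:far} give $\PP(D_\theta(j)>0\text{ for some integer }|j|>R)\le CR^{-c}$. Hence $p(R+1)\ge1-CR^{-c}>0$ for large integers $R$.
\end{proof}

\section{The probability of no exceedances on a lattice}\label{sec:void}

Define $W(h)=e^{\beta S_h}/\EE e^{\beta S_0}$. The denominator is at least $1$ by Jensen's inequality.

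\begin{lemma}[Averaging the small primes]\label{lem:average}
In probability, $H^{-1}\int_{I_\theta}W(h)\rd h\to1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Extend $U$ completely multiplicatively and expand the exponential. Since $\beta=2m$,
\[
e^{\beta S_h}=\Big|\sum_{j\ge1}c_jU(j)j^{-\ii h}\Big|^2,\qquad \EE e^{\beta S_0}=\sum_{j\ge1}c_j^2 .
\]
Here $c_j$ is multiplicative, is supported on integers with no prime factor above $P$, and satisfies $0\le c_{p^i}\le m^{(i)}p^{-i/2}/i!$. Rankin's trick with $\alpha=1/\log P$ gives
\[
\sum_{j>\sqrt H}c_j^2\le H^{-\alpha/2}\prod_{p\le P}(1+C/p)\le H^{-\alpha/2}(\log P)^C\to0,
\]
because $\alpha\log H\gg_B t/\log t$. So the terms $j>\sqrt H$ form a function whose norm in $L^2(I_\theta,\mathrm dh/H)$ tends to zero in probability. By (T1), the squared norm of the other terms is $(1+O(H^{-1/2}))\sum_{j\le\sqrt H}c_j^2$. The triangle inequality finishes the proof.
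\end{proof}

\begin{proposition}[The Haar field on a lattice]\label{prop:haar}
For fixed $q>0$ and $x\in\R$,
\[
\PH(M_q\le u+x)\to\exp(-\kappa_\theta(q)e^{-\beta x}).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:haar}]
The limit is continuous in $x$, so by Lemma~\ref{lem:lindeberg} it suffices to treat the field $S+L$. Put $v=u+x$, and call $h\in\cL_q$ an exceedance if $S_h+L_h>v$.

\step{Step 1. One point.} Tilting by $e^{\beta L_0}$ and bounding the Gaussian density by its maximum gives
\[
\PP(L_0>y)\le\frac{e^{-\beta y+\beta^2V/2}}{\beta\sqrt{2\pi V}},\qquad y\in\R .
\]
The two sides are asymptotic when $y=ms+O(\log t)$. With \eqref{eq:tail}, \eqref{eq:quantile} and \eqref{eq:split}, this yields
\begin{equation}\label{eq:onepoint}
\PP(S_h+L_h>v\mid S)\le(1+o(1))\,e^{-\beta x}\,W(h)/N,
\end{equation}
with asymptotic equality when $S_h=O(\log t)$.

\step{Step 2. Blocks.} Going through $\cL_q$ from the left, alternately take $k$ points as a block and skip $\lceil k/t\rceil$ points. Skip any incomplete final block as well. The blocks have diameter at most $b$ and mutual distances at least $b/(2t)$, and only $o(N)$ points are skipped. Their left endpoints $h_\cB$ form a progression with step asymptotic to $kq\ell\le b$. Since $|S'|\le4\sum_{p\le P}p^{-1/2}\log p\le P$, the field $S$ varies by $O(1/P)$ over one step.

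Call a block $\cB$ \emph{good} if $|S_{h_\cB}|\le\log t$. By Hoeffding's inequality,
\[
\EE[W(0);|S_0|>\log t]\le t^{-1}\EE e^{\beta S_0+|S_0|}\le t^{-1}(\log P)^C\to0 .
\]
By \eqref{eq:onepoint}, the expected number of exceedances outside the good blocks therefore tends to zero. The same bound and Lemma~\ref{lem:average}, read as a Riemann sum, give
\begin{equation}\label{eq:riemann}
\frac kN\sum_{\cB\text{ good}}W(h_\cB)\to\frac1q\qquad\text{in probability.}
\end{equation}

\step{Step 3. Decoupling.} Condition on $S$. We use (T5) to replace $L$ by independent copies on the good blocks. On these blocks the thresholds $y_h=v-S_h$ equal $ms+O(\log t)$, so $y_h^2/(2V)=\log N+O(\log t)$. For $h,h'$ in different blocks, $\rho=|K(h-h')|/V=o(1)$ by Lemma~\ref{lem:cov}(ii). Using $1/(1+\rho)\ge1-\rho$, we see that the probability of no exceedance changes by at most
\[
t^CN^{-2}\sum_{h,h'\text{ in different blocks}}|K(h-h')|\,e^{C|K(h-h')|}.
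\]
There are $O(N^2/H)$ pairs with $|h-h'|\le1$, and by Lemma~\ref{lem:cov}(ii) they contribute at most $t^{C_B}/H\to0$. By Lemma~\ref{lem:cov}(ii), (iii) and the Cauchy--Schwarz inequality, the other pairs contribute at most $t^{C_0}(P^{-1}+t/H)^{1/2}$, with $C_0$ independent of $B$. This tends to zero once we choose $B>2C_0$.

\step{Step 4. The product.} Apply Lemma~\ref{lem:block} at the levels $v-S_{h_\cB}\pm C/P$, and use the equality case of \eqref{eq:onepoint}. Given $S$, a good block $\cB$ contains an exceedance with probability
\[
\pi_\cB=(p(q)+o(1))\,e^{-\beta x}\,kW(h_\cB)/N,
\]
uniformly over good blocks. We have $\max\pi_\cB\ll t^\beta/H\to0$. By \eqref{eq:riemann}, $\prod_{\cB\text{ good}}(1-\pi_\cB)\to\exp(-\kappa_\theta(q)e^{-\beta x})$ in probability. Taking expectations completes the proof.
\end{proof}

\section{Comparison of the Euler and Haar fields}\label{sec:compare}

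Write $U^a=\prod_pU_p^{a_p}$. The \emph{height} of $U^a$ is $\prod_pp^{|a_p|}$, and the height of a trigonometric polynomial is the largest height of its monomials. Height is submultiplicative, and $F_h$ and $F'_h$ have height at most $X$.

There are at most $T^{1/2}$ monomials of height at most $T^{1/4}$. For each of them with $a\ne0$, we have $|\sum_pa_p\log p|\ge T^{-1/4}$, so $|\EA U^a|\le2T^{-3/4}$. The Fourier coefficients of a nonnegative function $g$ are bounded by $\EH g$. Therefore
\begin{equation}\label{eq:poly}
\EA g\le(1+2T^{-1/4})\,\EH g\qquad\text{if $g\ge0$ has height at most }T^{1/4}.
\end{equation}
Throughout this section, $\Delta=t^{3.2}$.

\subsection{One constraint with a polynomial weight}

\begin{lemma}[Weighted one-point comparison]\label{lem:weighted}
Fix $\e>0$. Let $g$ be a real trigonometric polynomial of height at most $X^\Delta$, with $\|g\|_2\le1$ and $\|g\|_4\le3^\Delta$. Then, uniformly in $g$, in $v,h\in\R$, and in $f\in\{F_h,-F_h\}$,
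\[
\EA[g^2;f\le v]\le4\,\EH[g^2;f\le v+\e]+O\big(e^{-t^{1.1}}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Let $\nu=\lceil t^{1.1}\rceil$, and let $\varphi(y)=c_\nu(\sin y/y)^{2\nu}$ be normalized as a probability density, so that $c_\nu\ll\sqrt\nu$. Define
\[
\chi(x)=\int_{4(x-v)/\e-2}^\infty\varphi(y)\rd y .
\]
Then $0\le\chi\le1$, with $\chi(x)\ge1/2$ for $x\le v$ and $\chi(x)\le e^{-\nu}$ for $x\ge v+\e$. The Fourier transform of $\varphi$ is bounded by $1$ and supported in $[-2\nu,2\nu]$. Fourier inversion gives $|\chi^{(j)}|\le(8\nu/\e)^j$ for all $j\ge1$.

Let $J=2\lceil t^{3.4}\rceil$ and $r(x)=(8\nu x/\e)^J/J!$. Let $\Pi$ be the sum of $r$ and the Taylor polynomial of $\chi$ at $0$ of degree $J-1$. Then $\chi\le\Pi\le\chi+2r$ on $\R$. The function $g^2\Pi(f)$ is a nonnegative trigonometric polynomial. Its height is at most $X^{2\Delta+J}\le T^{1/4}$, because $\phi>7/2$. By \eqref{eq:poly},
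\[
\EA[g^2;f\le v]\le2\,\EA[g^2\Pi(f)]\le4\,\EH[g^2\Pi(f)]\le4\,\EH[g^2;f\le v+\e]+4e^{-\nu}+8\|g\|_4^2\,\|r(f)\|_2 .
\]
By \eqref{eq:moments}, $\|r(f)\|_2\le(C\nu\sqrt{t/J})^J\le(Ct^{-0.1})^J\le e^{-J}$. Since $9^\Delta e^{-J}\le e^{-\nu}$, the lemma follows.
\end{proof}

\subsection{Exponentially many constraints}

\begin{proposition}[Comparison on polytopes]\label{prop:polytope}
Fix $\e>0$. Let $f_1,\dots,f_d$ be functions of the form $\pm F_h$, where $\log d=O(t)$, and let $v_1,\dots,v_d\in\R$. Then, uniformly in these choices,
\[
\PA(f_i\le v_i\text{ for all }i)\le\PH(f_i\le v_i+\e\text{ for all }i)+O\big(e^{-ct^{1.1}}\big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:polytope}]
Let $E$ be the event on the left and $E_0$ the event on the right. For $1\le i\le d$, let $E_i$ be the event that $i$ is the first index with $f_i>v_i+\e$. The sets $E_0,\dots,E_d$ partition the torus.

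\step{Step 1. A polynomial partition of unity.} Let $\delta^2=t^{-2.1}$, and let $U'_p=U_pe^{\ii\delta Z_p}$, where the $Z_p$ are independent standard real Gaussians, independent of $U$. Put $w_i(U)=\PP(U'\in E_i\mid U)$. The Fourier coefficient of $w_i$ at $a$ is that of $\ind_{E_i}$ multiplied by $\exp(-\frac12\delta^2\sum_pa_p^2)$. Let $g_i$ be the part of the Fourier series of $w_i$ with $\sum_p|a_p|\le\Delta$. It is real and has height at most $X^\Delta$. Since $\sum_iw_i=1$ and $a_p^2\ge|a_p|$,
\[
\sum_{i=0}^dg_i=1,\qquad \|g_i\|_2^2\le\PH(E_i),\qquad \|w_i-g_i\|_2^2\le e^{-\delta^2\Delta}=e^{-t^{1.1}}.
\]
By (T6), each $g_i$ satisfies the hypotheses of Lemma~\ref{lem:weighted}.

\step{Step 2. The piece $g_i$ is small where $f_i\le v_i$.} Let $i\ge1$. Under the Haar law, the pair $(U_p,U'_p)$ is exchangeable. So $f_i(U')-f_i(U)$ is a sum of independent symmetric terms, the $p$th of which is bounded by $4\delta|Z_p|p^{-1/2}$. Hence
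\[
\EE e^{\lambda(f_i(U')-f_i(U))}\le\prod_{p\le X}\EE\cosh(4\lambda\delta Z_pp^{-1/2})\le e^{8\lambda^2\delta^2t}.
\]
As $w_i^2\le w_i$ and $f_i>v_i+\e$ on $E_i$, Chernoff's bound gives
\[
\EH[w_i^2;f_i\le v_i+\e/2]\le\PP\big(f_i(U')-f_i(U)>\e/2\big)\le e^{-\e^2t^{1.1}/128}.
\]
Using $g_i^2\le2w_i^2+2(w_i-g_i)^2$ and Lemma~\ref{lem:weighted} with $\e/2$, we obtain
\[
\EA[g_i^2;f_i\le v_i]\ll e^{-ct^{1.1}}.
\]

\step{Step 3. The triangle inequality.} Take $L^2(\PA)$ norms in $\ind_E=\sum_i\ind_Eg_i$, and apply \eqref{eq:poly} to $g_0^2$. This gives
\[
\PA(E)^{1/2}\le(\EA g_0^2)^{1/2}+\sum_{i=1}^d\EA[g_i^2;f_i\le v_i]^{1/2}\le\PH(E_0)^{1/2}+O\big(T^{-1/4}+d\,e^{-ct^{1.1}}\big).
\]
Since $\log d=O(t)$, squaring proves the proposition.
\end{proof}

\begin{corollary}[The Euler field on a lattice]\label{cor:euler}
Proposition~\ref{prop:haar} also holds with $\PA$ in place of $\PH$.
\end{corollary}

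\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Let $v=u+x$ and fix $\e>0$. Proposition~\ref{prop:polytope} gives
\[
\PA(M_q\le v)\le\PH(M_q\le v+\e)+o(1).
\]
For the other direction, decompose according to the first exceedance and apply the proposition to each of the $n$ terms:
\begin{align*}
\PA(M_q>v)&\le\sum_{0\le i<n}\PH\big(F_{h_i}\ge v-\e,\ F_{h_j}\le v+\e\text{ for all }j<i\big)+o(1)\\
&\le\PH(M_q>v+\e)+n\,\PH(|F_0-v|\le\e)+o(1).
\end{align*}
Indeed, on the $i$th event either $|F_{h_i}-v|\le\e$, or $h_i$ is the first lattice point where $F>v+\e$. By \eqref{eq:quantile}, the term $n\PH(|F_0-v|\le\e)$ tends to $q^{-1}e^{-\beta x}(e^{\beta\e}-e^{-\beta\e})$. Apply Proposition~\ref{prop:haar} and let $\e\downarrow0$.
\end{proof}

\section{The Euler and Haar continuum maxima}\label{sec:continuum}

\subsection{Approximation by the lattice}

\begin{lemma}[Missed peaks]\label{lem:mesh}
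There is a constant $C$, independent of $q,\e>0$ and $x\in\R$, such that
\[
\limsup_{T\to\infty}\PP_\star(M>u+x+\e,\ M_q\le u+x)\le Cq\,\e^{-2}e^{-\beta x}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mesh}]
Let $v=u+x$. On the event in question, $F$ rises from $v$ to $v+\e$ along a subinterval of $I_\theta$ of length at most $q\ell$, without going below $v$. By the Cauchy--Schwarz inequality, $\int_{I_\theta}F_h'^2\ind_{\{F_h\ge v\}}\rd h\ge\e^2/(q\ell)$. By Markov's inequality, the probability is at most
\begin{equation}\label{eq:markov}
q\,\e^{-2}N\sup_h\EE_\star[(\ell F'_h)^2;F_h\ge v].
\end{equation}
We have $|\ell Y'_p|\le4\ell p^{-\sigma}\log p$, and the squares of these bounds add up to at most $16\ell^2(\zeta'/\zeta)'(1+\ell)=O(1)$. Conjugating a single $U_p$ preserves $\PH$ and $F_0$, and it changes the sign of $Y'_p(0)$. So the cross terms in $(\ell F_0')^2$ vanish, and for every $y$,
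\[
\EH[(\ell F'_0)^2;F_0\ge y]\le C\,\PH(F_0\ge y).
\]
By Hoeffding's inequality, $\|\ell F'_h\|_4\le C$. Thus Lemma~\ref{lem:weighted} applies to a constant multiple of $\ell F'_h$, with $f=-F_h$ and with $1$ in place of $\e$. Under either law, the supremum in \eqref{eq:markov} is therefore at most $C\PH(F_0\ge v-1)+o(1/N)$. Now use \eqref{eq:quantile}.
\end{proof}

\subsection{Existence and positivity of the constant}

\begin{proposition}[The continuum law]\label{prop:continuum}
The limit $\kappa_\theta=\lim_{q\downarrow0}\kappa_\theta(q)$ exists and lies in $(0,\infty)$. For every $x\in\R$, $\PP_\star(M\le u+x)\to\exp(-\kappa_\theta e^{-\beta x})$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:continuum}]
Let $\underline G(x)$ and $\overline G(x)$ be the lower and upper limits of $\PP_\star(M\le u+x)$. By Proposition~\ref{prop:haar}, Corollary~\ref{cor:euler} and Lemma~\ref{lem:mesh}, for all $q,\e>0$,
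\[
\exp\big(-\kappa_\theta(q)e^{-\beta(x-\e)}\big)-Cq\,\e^{-2}e^{-\beta(x-\e)}\le\underline G(x)\le\overline G(x)\le\exp\big(-\kappa_\theta(q)e^{-\beta x}\big).
\]
Put $\kappa^-=\liminf_{q\downarrow0}\kappa_\theta(q)$ and $\kappa^+=\sup_{q>0}\kappa_\theta(q)$. Lemma~\ref{lem:block} gives $\kappa^+>0$. The left side is positive for $q=\e=1$ and large $x$, so $\kappa^+<\infty$. Optimizing over $q$ on each side and then letting $\e\downarrow0$, we get
\[
\exp(-\kappa^-e^{-\beta x})\le\underline G(x)\le\overline G(x)\le\exp(-\kappa^+e^{-\beta x}).
\]
Since $\kappa^-\le\kappa^+$, equality holds throughout. This proves both assertions.
\end{proof}

\section{The zeta maximum and the explicit recentering}\label{sec:zeta}

\subsection{Approximation by the Euler field}

\begin{lemma}[Uniform approximation]\label{lem:zeta}
With $U_p=p^{-\ii\tau}$, we have $\sup_{h\in I_\theta}\big|\log|\zeta(\sigma+\ii\tau+\ii h)|-F_h\big|\to0$ in probability.
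\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
By (T3), the probability that some zero $\rho$ satisfies $\Re\rho>1/2+\eta/4$ and $|\Im\rho-\tau|\le H+2\log^2T$ is
\[
\ll(H+\log^2T)\,T^{-\eta/16}\log T\to0 .
\]
Suppose that there is no such zero. Then $\log\zeta(w)$ is analytic for $\Re w\ge1/2+\eta/2$ and $|\Im w-\tau|\le H+\log^2T$. Integrating the formula in (T3) horizontally shows that $\log\zeta(w)\ll\eta^{-1}\log T\ll\log^2T$ in this region.

Let $w=\sigma+\ii\tau+\ii h$ with $h\in I_\theta$, and let $\Lambda$ be the von Mangoldt function. Mellin inversion gives
\[
\sum_{j\ge2}\frac{\Lambda(j)}{\log j}\,\frac{e^{-j/X}}{j^w}=\frac1{2\pi\ii}\int_{\Re z=1}\log\zeta(w+z)\,\Gamma(z)X^z\rd z .
\]
Move the part $|\Im z|\le\log^2T$ of the contour to $\Re z=-\eta/2$. The residue at $0$ is $\log\zeta(w)$. The new vertical segment contributes $O(X^{-\eta/2}\eta^{-1}\log^2T)=o(1)$, by \eqref{eq:scales}. The other pieces contribute $O(Xe^{-\log^2T}\log^2T)=o(1)$, by the exponential decay of $\Gamma$.

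The real part of the series differs from $F_h$ by $\Re R(\tau+h)$, where
\[
R(y)=\sum_{j\ge2}\frac{\Lambda(j)}{\log j}\,\big(e^{-j/X}-\ind_{\{j\le X\}}\big)\,j^{-\sigma-\ii y}.
\]
The bracket is at most $j/X$ in modulus for $j\le X$, and equals $e^{-j/X}$ for $j>X$. So (T1) gives $\EE|R(\tau+h)|^2+\EE|R'(\tau+h)|^2\ll X^{-\ell}\log^2X$. By \eqref{eq:sobolev} and \eqref{eq:scales},
\[
\EE\sup_{h\in I_\theta}|R(\tau+h)|^2\ll H^2X^{-\ell}\log^2X\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:continuum} gives the assertion about $\kappa_\theta$ and the limit law for the Euler and Haar fields. By Lemma~\ref{lem:zeta}, $M^\zeta$ differs from the Euler maximum by $o(1)$ in probability, so it has the same limit law. Finally, $\log N=s+\theta t+\log2$ and $\log s=\log t+o(1)$. Hence \eqref{eq:quantile} reads
\[
2m\,u=(2+\theta)s+\theta t-\tfrac12\log t+\log\frac{\fa(m)}{m\sqrt\pi}+o(1).
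\]
For $\eta=c\,t^A/\log T$ we have $s=t-A\log t-\log(2c)$, and substitution gives \eqref{eq:explicit}.\qed

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Adler and Taylor(2007)]{AT}
Adler, R. J. and Taylor, J. E. (2007). \emph{Random Fields and Geometry}. Springer.

\bibitem[Amzallag et al.(2024)]{Amzallag}
Amzallag, E., Arguin, L.-P., Bailey, E. C., Hui, K. and Rao, R. (2024). Evidence of random matrix corrections for the large deviations of Selberg's central limit theorem. \emph{Exp. Math.} 33, 123--135.

\bibitem[Arguin and Bailey(2023)]{AB}
Arguin, L.-P. and Bailey, E. C. (2023). Large deviation estimates of Selberg's central limit theorem and applications. \emph{Int. Math. Res. Not.} 2023, 20574--20612.

\bibitem[Arguin et al.(2019)]{ABBRS}
Arguin, L.-P., Belius, D., Bourgade, P., Radziwi{\l\l}, M. and Soundararajan, K. (2019). Maximum of the Riemann zeta function on a short interval of the critical line. \emph{Comm. Pure Appl. Math.} 72, 500--535.

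\bibitem[Arguin et al.(2020)]{ABR1}
Arguin, L.-P., Bourgade, P. and Radziwi{\l\l}, M. (2020). The Fyodorov--Hiary--Keating conjecture. I. arXiv:2007.00988.

\bibitem[Arguin et al.(2023)]{ABR2}
Arguin, L.-P., Bourgade, P. and Radziwi{\l\l}, M. (2023). The Fyodorov--Hiary--Keating conjecture. II. arXiv:2307.00982.

\bibitem[Arguin et al.(2024)]{ADH}
Arguin, L.-P., Dubach, G. and Hartung, L. (2024). Maxima of a random model of the Riemann zeta function over intervals of varying length. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 588--611.

\bibitem[Arguin et al.(2021)]{AOR}
Arguin, L.-P., Ouimet, F. and Radziwi{\l\l}, M. (2021). Moments of the Riemann zeta function on short intervals of the critical line. \emph{Ann. Probab.} 49, 3106--3141.

\bibitem[Bazzi(2009)]{Bazzi}
Bazzi, L. M. J. (2009). Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.} 38, 2220--2272.

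\bibitem[Chatterjee(2005)]{Chatterjee}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Diakonikolas et al.(2010)]{DKN}
Diakonikolas, I., Kane, D. M. and Nelson, J. (2010). Bounded independence fools degree-2 threshold functions. \emph{Proc. 51st IEEE Symposium on Foundations of Computer Science}, 11--20.

\bibitem[Fyodorov et al.(2012)]{FHK}
Fyodorov, Y. V., Hiary, G. A. and Keating, J. P. (2012). Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function. \emph{Phys. Rev. Lett.} 108, 170601.

\bibitem[Harper(2013)]{Harper}
Harper, A. J. (2013). A note on the maximum of the Riemann zeta function, and log-correlated random variables. arXiv:1304.0677.

\bibitem[Hsing et al.(1996)]{HHR}
Hsing, T., H\"usler, J. and Reiss, R.-D. (1996). The extremes of a triangular array of normal random variables. \emph{Ann. Appl. Probab.} 6, 671--686.

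\bibitem[Keating and Snaith(2000)]{KS}
Keating, J. P. and Snaith, N. C. (2000). Random matrix theory and $\zeta(1/2+it)$. \emph{Comm. Math. Phys.} 214, 57--89.

\bibitem[Klivans et al.(2004)]{KOS}
Klivans, A. R., O'Donnell, R. and Servedio, R. A. (2004). Learning intersections and thresholds of halfspaces. \emph{J. Comput. System Sci.} 68, 808--840.

\bibitem[Leadbetter et al.(1983)]{LLR}
Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer.

\bibitem[Montgomery and Vaughan(1974)]{MV}
Montgomery, H. L. and Vaughan, R. C. (1974). Hilbert's inequality. \emph{J. London Math. Soc. (2)} 8, 73--82.

\bibitem[Najnudel(2018)]{Najnudel}
Najnudel, J. (2018). On the extreme values of the Riemann zeta function on random intervals of the critical line. \emph{Probab. Theory Related Fields} 172, 387--452.

\bibitem[Ouimet(2026a)]{OuimetMax}
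Ouimet, F. (2026a). Convergence in law of the maximum of the Riemann zeta function on expanding intervals near the critical line. arXiv:2611.01905.

\bibitem[Ouimet(2026b)]{OuimetPD}
Ouimet, F. (2026b). Poisson--Dirichlet statistics for the log-modulus of the Riemann zeta function on expanding intervals near the critical line. arXiv:2610.22821.

\bibitem[Razborov(2009)]{Razborov}
Razborov, A. (2009). A simple proof of Bazzi's theorem. \emph{ACM Trans. Comput. Theory} 1, Article 3.

\bibitem[Selberg(1946)]{Selberg}
Selberg, A. (1946). Contributions to the theory of the Riemann zeta-function. \emph{Arch. Math. Naturvid.} 48, 89--155.

\bibitem[Titchmarsh(1986)]{Titchmarsh}
Titchmarsh, E. C. (1986). \emph{The Theory of the Riemann Zeta-Function}, second edition, revised by D. R. Heath-Brown. Oxford University Press.

\bibitem[Weissler(1980)]{Weissler}
Weissler, F. B. (1980). Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. \emph{J. Funct. Anal.} 37, 218--234.

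\end{thebibliography}

\end{document}
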